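\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}

\title{Every finite left brace is a left ideal\\ of a finite simple left brace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bachiller, Ced\'o, Jespers and Okni\'nski constructed finite simple left braces whose multiplicative groups have arbitrarily large derived length. We prove that every finite left brace is a left ideal of a finite simple left brace. Subject to sharp restrictions, one can simultaneously prescribe the prime divisors, the Fitting length, the derived length, and any order $N$ with sufficiently large exponents. We obtain $\exp(c(\log N)^3)$ such simple braces, which is optimal up to the constant $c$. We also determine all $S$ that occur in a simple asymmetric product $T\rtimes_\circ S$ with $T$ trivial. Finally, for each pair of distinct primes $p,q$, we determine the orders $p^mq^n$ of simple left braces up to finitely many exceptions.
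\end{abstract}

\section{Introduction}

A \emph{left brace} \cite{Rump} is a set $B$ with an abelian group structure $+$ and a group structure $\cdot$ such that $x(y+z)+x=xy+xz$. Throughout, \emph{brace} means finite left brace. The group $(B,\cdot)$ acts on $(B,+)$ by $\lambda_x(y)=xy-x$. A \emph{left ideal} is a $\lambda$-invariant additive subgroup; it is automatically a subbrace. An \emph{ideal} is a left ideal that is normal in $(B,\cdot)$. A brace $B\ne0$ is \emph{simple} if its only ideals are $0$ and $B$. A brace is \emph{trivial} if its two operations agree.

The group $(B,\cdot)$ is solvable \cite{ESS}. We write $\dl(B)$ for its derived length, $\fl(B)$ for its Fitting length, and $\pi(B)$ for the set of primes dividing $|B|$. For distinct primes $p,q$, let $\ord_p(q)$ be the multiplicative order of $q$ modulo $p$.

\subsection*{Previous results}

Bachiller \cite{B} found the first non-trivial simple braces. The strongest results known to us on the questions considered here are the following.

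\begin{itemize}
\item \emph{Derived length.} Given $n\ge2$ primes $p_1,\dots,p_n$ with $p_j\mid p_i-1$ for $i<j$, Bachiller, Ced\'o, Jespers and Okni\'nski \cite[Theorem 5.3]{BCJO19} construct a simple brace with these prime divisors and derived length $n+1$. They also give simplicity criteria for two families of asymmetric products \cite[Theorems 3.3 and 5.7]{BCJO19}.

\item \emph{Embeddings.} Ced\'o, Jespers and Okni\'nski \cite{CJO21} embed every finite abelian group in the additive group of a simple brace. Damele \cite{D}, working with skew braces, embeds a non-trivial brace that is already simple in an infinite tower of simple braces.

\item \emph{Orders.} Problem 5.2 of \cite{BCJO18} asks which numbers $p^mq^n$ are orders of simple braces. Smoktunowicz \cite{Sm} showed that $m\ge\ord_q(p)$ and $n\ge\ord_p(q)$ are necessary. By \cite{CJO20}, for any finite set of at least two primes, an order occurs whenever \emph{all} its exponents are sufficiently large.
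\end{itemize}

The multiplicative groups in the cited theorems of \cite{CJO20,CJO21} are metabelian with abelian Sylow subgroups. Our Sylow subgroups will not be abelian in general.

\subsection*{New results}

\begin{mainthm}\label{A}
Let $A$ be any brace, possibly zero. Let $\pi\supseteq\pi(A)$ be a finite set of at least two primes, and let $f,d$ be integers with
\[
f\ge\max\{2,\fl(A)\},\qquad d\ge\max\{f,\dl(A)+1\}.
\]
Then there are constants $L,c>0$ with the following property. For every $N=\prod_{p\in\pi}p^{m_p}$ with all $m_p\ge L$, there are at least $\exp(c(\log N)^3)$ pairwise non-isomorphic simple braces $B$ such that
\[
A\text{ is a left ideal of }B,\qquad |B|=N,\qquad \fl(B)=f,\qquad \dl(B)=d.
\]
They can all be chosen to have the same multiplicative group.
\end{mainthm}

In particular, any two primes suffice to realise every derived length $d\geq 2$, together with any Fitting length between $2$ and $d$. Every finite solvable group embeds in the multiplicative group of a brace \cite{CJR}, and hence also in that of a simple brace.

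A simple brace with nilpotent multiplicative group has prime order \cite{Rump,B}. Thus the conditions on $\pi$ and $f$, and the inequality $d\ge f$, are necessary. In Section~\ref{sharp} we show that $\dl(A)+1$ cannot be replaced by $\dl(A)$, for any value of $\dl(A)\geq1$, and that the count is optimal up to the value of $c$.

The next theorem describes the reach of the asymmetric product of Catino, Colazzo and Stefanelli \cite{CCS}. As usual, $\sigma'$ is the complement of a set of primes $\sigma$.

\begin{mainthm}\label{Bthm}
Let $S\neq0$ be a brace and $\sigma$ a set of primes. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a simple asymmetric product $T\rtimes_\circ S$ in which $T\ne0$ is a trivial brace with $\pi(T)\subseteq\sigma$.
\item[(b)] $|S|$ is not a prime power, and $S$ has no non-zero quotient brace of $\sigma'$-order.
\end{enumerate}
\end{mainthm}

Taking $\sigma$ to be the set of all primes, the only restriction on $S$ is that its order is not a prime power.

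Our last theorem answers \cite[Problem 5.2]{BCJO18} up to a finite set for each pair of primes. With $e=\ord_p(q)$, put
\[
\Sigma(q,p)=
\begin{cases}
\{n: n\ge e\}&\text{if $e$ is even},\\
\{e\}\cup\{n:n\ge 2e\}&\text{if $e$ is odd}.
\end{cases}
\]

\begin{mainthm}\label{C}
Let $p,q$ be distinct primes. If there is a simple brace of order $p^mq^n$ with $m,n\ge1$, then $m\in\Sigma(p,q)$ and $n\in\Sigma(q,p)$. Conversely, a simple brace of order $p^mq^n$ exists for all but finitely many $(m,n)\in\Sigma(p,q)\times\Sigma(q,p)$.
\end{mainthm}

For example, simple braces of order $2^3\cdot7^n$ exist for all large $n$, while there are none of order $2^4\cdot7^n$ or $2^5\cdot7^n$. We do not determine the finite exceptional set.

The proof of our simplicity criterion follows the method of \cite[Theorem 3.3]{BCJO19}. Hyperbolic forms were used to build simple braces in \cite{CJO20,CJO21}. The new ingredient is an equivariant hyperbolic form with values in a Sylow subgroup of an \emph{arbitrary} brace (Lemma~\ref{key}). The counting argument is in the spirit of Higman's enumeration of $p$-groups \cite{H}.

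\section{Preliminaries and a simplicity criterion}

Group-theoretic terms applied to a brace refer to its multiplicative group. The two neutral elements $0$ and $1$ coincide. If a group $H$ acts on an abelian group $M$, then $[M,H]$ is the span of the elements $(h-1)m$, and $C_M(H)$ is the subgroup of fixed points. For a set of primes $\sigma$, the $\sigma$-part $B_\sigma$ of $(B,+)$ is a left ideal, and hence a Hall $\sigma$-subgroup of $(B,\cdot)$. We use three standard facts.

\begin{itemize}
\item[(F1)] If $I$ is an ideal of $B$, $x\in I$ and $y\in B$, then $\lambda_x(y)-y\in I$ \cite[Lemma 2.5]{BCJO18}. The span $B^2$ of all $\lambda_x(y)-y$, with $x,y\in B$, is an ideal \cite{Rump}.

\item[(F2)] Let $M$ be a finite abelian $p$-group. If a $p'$-group $D$ acts on $M$, then $M=[M,D]\oplus C_M(D)$ and $[[M,D],D]=[M,D]$. If a $p$-group $P$ acts on $M\ne0$, then $C_M(P)\ne0$ and $[M,P]\ne M$.

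\item[(F3)] If $x\in B_\sigma$, $y\in B_{\sigma'}$ and $x'=y^{-1}xy\in B_\sigma$, then $\lambda_x(y)=y$ and $\lambda_y(x')=x$. Indeed, compare components in $x+\lambda_x(y)=y+\lambda_y(x')$. A normal $\sigma$-subgroup $K$ lies in $B_\sigma$. Hence $K$ acts trivially on $B_{\sigma'}$, and $\lambda_y(x)=yxy^{-1}$ for $x\in K$ and $y\in B_{\sigma'}$.
\end{itemize}

A \emph{form module} over a brace $S$ is a finite $(S,\cdot)$-module $T$ with a symmetric bi-additive map $b\colon T\times T\to(S,+)$ such that $b(st,st')=\lambda_s(b(t,t'))$. By \cite[Theorem 3]{CCS}, the operations
\[
(t,s)+(t',s')=(t+t',\,s+s'+b(t,t')),\qquad (t,s)(t',s')=(t+st',\,ss')
\]
make $T\times S$ a brace. It is the \emph{asymmetric product} $T\rtimes_\circ S$ of the trivial brace $T$ by $S$. For $b=0$ it is the semidirect product $T\rtimes S$. We have
\begin{equation}\label{lam}
\lambda_{(t,s)}(t',s')=(st',\,\lambda_s(s')-b(st',t)).
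\end{equation}
Thus every left ideal of $S=0\times S$ is a left ideal of $T\rtimes_\circ S$.

The definition in \cite{CCS} allows $b$ to be a symmetric $2$-cocycle, but for trivial $T$ this gives nothing more. By \eqref{lam}, additivity of the maps $\lambda_{(t,0)}$ forces $b$ to be bi-additive, and additivity of the maps $\lambda_{(0,s)}$ forces it to be equivariant.

Call $T$ \emph{admissible} if $b$ is non-degenerate and $[T,S]=T$. For $x\in S$, let $\Delta_T(x)$ be the additive span of the elements $b((x-1)t,t')$, with $t,t'\in T$. An ideal $J$ of $S$ is \emph{$T$-closed} if $\Delta_T(x)\subseteq J$ for all $x\in J$. Orthogonal sums of admissible form modules are admissible, and $\Delta_{T\oplus T'}(x)=\Delta_T(x)+\Delta_{T'}(x)$ for an orthogonal sum.

\begin{proposition}\label{crit}
Let $T\ne0$ be a form module over $S\ne0$. Then $B=T\rtimes_\circ S$ is simple if and only if $T$ is admissible and the only $T$-closed ideals of $S$ are $0$ and $S$.
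\end{proposition}

\begin{proof}
Assume the conditions, and let $I\neq0$ be an ideal of $B$. Let $T_I$ be its projection to $T$, an additive subgroup. Let $J=\{s:(0,s)\in I\}$, an ideal of $S$. For $(t,s)\in I$ and $t'\in T$,
\[
\lambda_{(t',0)}(t,s)-(t,s)=(0,-b(t,t'))\in I,
\]
so $b(T_I,T)\subseteq J$. For $x\in J$ and $t\in T$, the element $\lambda_{(0,x)}(t,0)-(t,0)$ lies in $I$ by (F1), and has first coordinate $(x-1)t$. So $[T,J]\subseteq T_I$, and therefore $J$ is $T$-closed. If $J=0$, non-degeneracy gives $T_I=0$ and then $I=0$. Hence $J=S$. Now $T_I\supseteq[T,S]=T$, so $I=B$.

Conversely, suppose that $B$ is simple, and let $J$ be $T$-closed. There are natural surjective brace homomorphisms from $B$ to
\[
(T/\rad b)\rtimes_\circ S,\qquad \text{the trivial brace }T/[T,S],\qquad (T/[T,J])\rtimes_\circ(S/J).
\]
Their kernels are $\rad b\times0$, $[T,S]\times S$ and $[T,J]\times J$. Each is $0$ or $B$. Hence $\rad b=0$, $[T,S]=T$ and $J\in\{0,S\}$.
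\end{proof}

Theorem 3.3 of \cite{BCJO19} is the case where $S$ is simple and non-trivial. The braces $((\Z/p)^n\rtimes A)\rtimes_\circ\Z/p$ of \cite[Theorem 5.7]{BCJO19} are also of our form, with $T=(\Z/p)^n$ and $S=A\rtimes\Z/p$.

\section{The basic module and the proof of Theorem \ref{Bthm}}

\begin{lemma}\label{key}
Let $\Gamma$ be a finite group, $H\ne1$ a $p'$-subgroup, and $M\neq0$ a $\Gamma$-module of $p$-power order. There is a $\Gamma$-module $X=X(\Gamma,H,M)$ of $p$-power order, with a non-degenerate, symmetric, bi-additive, $\Gamma$-equivariant map $b\colon X\times X\to M$, such that the following hold, with $\Delta_X$ defined as above.
\begin{enumerate}
\item[(i)] $[X,\Gamma]=X$.
\item[(ii)] If $|H|\ge3$, then $\Delta_X(x)=M$ for every $x\in\Gamma\setminus\{1\}$. In particular, $X$ is faithful.
\item[(iii)] If $H=\{1,h\}$, then $m+hm\in\Delta_X(h)$ for all $m\in M$.
\item[(iv)] Suppose that $|H|\ge3$, that $Y\le\Gamma$ satisfies $Y\cap H=1$, and that $\xi\in\Z Y$ has coefficient $\pm1$ at the identity. Then $\xi X\ne0$.
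\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\Z/p^k$, where $p^k$ is the exponent of $M$, and consider the idempotent $\varepsilon=|H|^{-1}\sum_{h\in H}h$ of $R\Gamma$. Put
\[
V=R\Gamma(1-\varepsilon),\qquad U=V\otimes_RM\subseteq R\Gamma\otimes_RM.
\]
The inclusion holds because $V$ is a direct summand of $R\Gamma$. Let $\Gamma$ act on $V$ by left multiplication, and on $U$ \emph{through the first factor only}. Define an $R$-bilinear pairing $R\Gamma\times(R\Gamma\otimes_RM)\to M$ by
\[
\langle g,\,g'\otimes m\rangle=\delta_{g,g'}\,gm\qquad(g,g'\in\Gamma,\ m\in M).
\]
It satisfies $\langle xv,xu\rangle=x\langle v,u\rangle$ for $x\in\Gamma$. Thus
\[
b((v,u),(v',u'))=\langle v,u'\rangle+\langle v',u\rangle
\]
is a symmetric equivariant form on $V\oplus U$. Let $X=(V\oplus U)/\rad b$, with the induced form.

(i) The module $V$ is generated by
\[
1-\varepsilon=|H|^{-1}\sum_{h\in H}(1-h)(1-\varepsilon)\in[V,\Gamma].
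\]
So $[V,\Gamma]=V$. The module $X$ is a sum of homomorphic images of $V$, which gives (i).

For the remaining parts, note that $1-h=(1-h)(1-\varepsilon)\in V$ for $h\in H$, and that for $h'\in H\setminus\{1\}$,
\begin{equation}\label{test}
\Big\langle\sum_g a_gg,\ (1-h')\otimes m\Big\rangle=a_1m-a_{h'}\,h'm.
\end{equation}

(ii) If $x\in H$, take $v=1-\varepsilon$ and $h'\in H\setminus\{1,x\}$. Then $(x-1)v=x-1$. If $x\notin H$, take distinct $h,h'\in H\setminus\{1\}$ and $v=1-h$. Then $(x-1)v=x-xh-1+h$, where $x,xh\notin H$. In both cases $(x-1)v$ has coefficient $-1$ at $1$ and coefficient $0$ at $h'$. By \eqref{test}, $-m\in\Delta_X(x)$ for every $m\in M$.

(iii) We have $\langle(h-1)(1-\varepsilon),(h-1)\otimes m\rangle=m+hm$.

(iv) Take distinct $h,h'\in H\setminus\{1\}$. Since $Y\cap H=\{1\}$ and $Yh\cap H=\{h\}$, the element $\xi(1-h)$ has coefficient $\pm1$ at $1$ and $0$ at $h'$. By \eqref{test} it is not in $\rad b$.
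\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm}]
Assume (a). By Proposition~\ref{crit}, $T$ is admissible. If $|S|$ were a power of $p$, non-degeneracy would force $T$ to be a $p$-group, and $[T,S]=T$ would contradict (F2). If $J$ is an ideal of $S$ of $\sigma'$-index, then $J\supseteq S_\sigma\supseteq b(T,T)$. So $J$ is non-zero and $T$-closed, and $J=S$.

Assume (b). Then $\sigma_0=\sigma\cap\pi(S)$ is non-empty, and $S_{p'}\ne0$ for every $p$. The orthogonal sum
\[
T=\bigoplus_{p\in\sigma_0}X\big((S,\cdot),\,S_{p'},\,S_p\big),
\]
where $S$ acts on $S_p$ by $\lambda$, is an admissible form module. Let $J\ne0$ be a $T$-closed ideal. If $|S_{p'}|\ge3$ for all $p\in\sigma_0$, then $J\supseteq S_\sigma$ by Lemma~\ref{key}(ii), so $J=S$.

Otherwise $|S|=2p^k$ for an odd $p\in\sigma_0$. Then $S_p$ is an ideal of index $2$, so $2\in\sigma_0$. Lemma~\ref{key}(ii), for the prime $2$, gives $S_2=\{1,h\}\subseteq J$. For $m\in S_p$, we have $m+\lambda_h(m)\in J$ by Lemma~\ref{key}(iii), and $m-\lambda_h(m)\in J$ by (F1). Hence $S_p=2S_p\subseteq J$, and again $J=S$.

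In both cases Lemma~\ref{key}(ii) applies to some summand, so $T\ne0$. Proposition~\ref{crit} now gives (a).
\end{proof}

Taking $S=A\times\Z/6$ already proves the statement in the title.

\section{Prescribing the order, and counting}

\begin{proposition}\label{many}
Let $S$ be a brace and $\emptyset\ne\sigma\subseteq\pi(S)$. Assume that $S$ has no non-zero quotient brace of $\sigma'$-order. For each $p\in\sigma$, let $K_p$ and $H_p$ be $p'$-subgroups of $(S,\cdot)$, with $K_p$ normal, $|H_p|\ge3$ and $H_p\cap K_p=1$. Assume that
\[
\bigcap_{p\in\sigma}K_p=1,\qquad S_p\not\subseteq K_q\quad\text{for all }p,q\in\sigma.
\]
By \emph{(F3)}, $K_p$ acts trivially on $S_p$, so we can define
\[
X_p=X\big((S\times\Z/p)/K_p,\ H_p,\ S_p\times\Z/p\big).
\]
Then there are $L,c>0$ such that, for every $N=|S|\prod_{p\in\sigma}p^{n_p}$ with all $n_p\ge L$, there are at least $\exp(c(\log N)^3)$ pairwise non-isomorphic simple braces of order $N$ with the same multiplicative group.

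These braces have the form $T\rtimes_\circ(S\times E)$, where $E$ is a trivial brace and, as an $S$-module, $T$ is a direct sum of copies of the $X_p$ $(p\in\sigma)$, each occurring at least once.
\end{proposition}

\begin{proof}
\emph{The order.} Write $|X_p|=p^{t_p}$, so $t_p\ge1$. Suppose that $n_p\ge8t_p^2$. Choose an integer $r_p\equiv n_p\pmod{t_p}$ with $n_p/(4t_p)\le r_p<n_p/(4t_p)+t_p$. Then
$r_p(t_p+1)\le2t_pr_p<n_p/2+2t_p^2\le 3n_p/4$. Hence there is an integer $j_p$ with
\begin{equation}\label{split}
n_p=r_p(t_p+1)+j_pt_p,\qquad r_p,\,j_p\ge \frac{n_p}{4t_p}\ge2.
\end{equation}
Let $E=\bigoplus_{p\in\sigma}\bigoplus_{i=1}^{r_p}E_{p,i}$, where each $E_{p,i}$ is the trivial brace $\Z/p$. Let $X_{p,i}$ be a copy of $X_p$ on which $S\times E$ acts through its projection to $S\times E_{p,i}$, and whose form takes values in $S_p\times E_{p,i}\subseteq S\times E$. It is an admissible form module over $S\times E$. So is the orthogonal sum
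\[
T=T'\oplus T'',\qquad T'=\bigoplus_{p\in\sigma}\bigoplus_{i=1}^{r_p}X_{p,i},\qquad T''=\bigoplus_{p\in\sigma}X_{p,1}^{\,j_p}.
\]
By \eqref{split}, $T\rtimes_\circ(S\times E)$ has order $N$.

\emph{Simplicity.} By Proposition~\ref{crit}, it suffices to show that a non-zero $T'$-closed ideal $J$ is all of $S\times E$. Take $0\ne x\in J$. Since $\bigcap K_p=1$, there is a pair $(p,i)$ such that the projection of $x$ to $S\times E_{p,i}$ is not in $K_p\times0$. By Lemma~\ref{key}(ii), $S_p\subseteq J$. For each $q\in\sigma$, some element of $S_p$ lies outside $K_q$. The same lemma then gives $S_q\times E_{q,l}\subseteq J$ for all $l$. Thus $J\supseteq S_\sigma\times E$, and the hypothesis on quotients gives $J=S\times E$.

\emph{Counting.} Choose $p\in\sigma$ with $n_p$ largest, and write $r=r_p$ and $j=j_p$. Let $\beta\colon X_p\times X_p\to\Z/p$ be the last component of the form on $X_p$. It is symmetric and invariant, and it is non-zero by Lemma~\ref{key}(ii). Given a symmetric $j\times j$ matrix $(a_{kl})$ with entries in $E_{p,2}\oplus\dots\oplus E_{p,r}$, modify the form on the summand $X_{p,1}^{\,j}$ of $T''$ by adding
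\[
\big((u_k)_k,(v_l)_l\big)\longmapsto\sum_{k,l}\beta(u_k,v_l)\,a_{kl}.
\]
The new form is symmetric, and it is equivariant because $\lambda$ fixes $E$ pointwise. It is non-degenerate, because its component in $S_p\times E_{p,1}$ is the old form. The module structure and the orthogonal summand $T'$ are unchanged. So the resulting brace is still simple.

Since $\beta\ne0$, distinct matrices give distinct forms. We therefore have $p^{(r-1)j(j+1)/2}$ distinct additions on one multiplicative group $G=T\rtimes(S\times E)$. By \eqref{split} and the choice of $p$, this number is at least $\exp(c_1(\log N)^3)$, with $c_1>0$ independent of $N$.

An isomorphism between two of these braces is an automorphism of $G$, and it determines the second addition from the first. As $G$ is generated by at most $\log_2N$ elements, each isomorphism class contains at most $|\Aut G|\le N^{\log_2N}$ of our braces. Take $c=c_1/2$ and $L$ sufficiently large.
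\end{proof}

\section{Proof of Theorem \ref{A}}

\begin{lemma}\label{xi}
Let $Y$ be a solvable group of derived length $k\ge1$. There is $\xi\in\Z Y$, with coefficient $\pm1$ at the identity, such that $\xi T\subseteq(T\rtimes Y)^{(k)}$ for every $Y$-module $T$.
\end{lemma}

\begin{proof}
Choose $y_i\in Y^{(i)}\setminus Y^{(i+1)}$ for $0\le i<k$, and put $\xi=(y_{k-1}-1)\cdots(y_0-1)$. In the expansion, a non-empty product whose smallest index is $i$ lies outside $Y^{(i+1)}$. So the coefficient of $1$ is $(-1)^k$. If $t\in T\cap(T\rtimes Y)^{(i)}$, then the commutator $(y_i-1)t$ lies in $(T\rtimes Y)^{(i+1)}$. The inclusion follows by induction.
\end{proof}

As in \cite{BCJO19}, iterated wreath products supply large derived length.

\begin{lemma}\label{seed}
Let $p\ne q$ be primes and $1\le l\le k$. There is a brace $Y$ with $\pi(Y)\subseteq\{p,q\}$, $\fl(Y)=l$ and $\dl(Y)=k$. If $l=1$, it can be chosen of $p$-power order.
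\end{lemma}

\begin{proof}
Start with the trivial brace $\Z/p$, and apply the step $Y\mapsto\F_r[Y]\rtimes Y$ a total of $k-1$ times. Use $r=p$ for the first $k-l$ steps, and $r=q,p,q,\dots$ for the last $l-1$ steps. By Lemma~\ref{xi}, each step raises the derived length by exactly one.

After the first $k-l$ steps we have a $p$-group. Suppose that, before a later step, the Fitting subgroup $\Fit(Y)$ is an $r'$-group. The new Fitting subgroup is $\F_r[Y]\rtimes Y_0$ with $Y_0\le\Fit(Y)$. By nilpotency, $Y_0$ centralises the faithful module $\F_r[Y]$, so $Y_0=1$. Thus the Fitting length rises by one, and the new Fitting subgroup is an $r$-group, as required for the next step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma~\ref{seed}, choose $Y$ with $\pi(Y)\subseteq\pi$, $\fl(Y)=f-1$ and $\dl(Y)=d-1$. Let $C$ be the trivial brace $\bigoplus_{p\in\pi}(\Z/p)^2$. Put
\[
S=A\times Y\times C,\qquad \sigma=\pi,\qquad K_p=O_{p'}(A),\qquad H_p=C_{p'}.
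\]
Then $\pi(S)=\pi$, $|H_p|\ge4$, $H_p\cap K_p=1$, $\bigcap_{p\in\pi}K_p=1$, and $C_p\not\subseteq K_q$. So Proposition~\ref{many} applies. It gives the required number of simple braces $B=T\rtimes_\circ(S\times E)$ of order $N$. By \eqref{lam}, $A$ is a left ideal of each. It remains to compute the two lengths of $G=T\rtimes(S\times E)$. Let $T_p$ be the $p$-part of $T$.

\emph{Derived length.} We have $\dl(S\times E)=d-1$, so $\dl(G)\le d$. Fix $p\in\pi$. The groups $Y$ and $H_p$ embed in $(S\times\Z/p)/K_p$ with trivial intersection. By Lemmas~\ref{key}(iv) and~\ref{xi}, $(X_p\rtimes Y)^{(d-1)}\ne1$. Hence $\dl(G)=d$.

\emph{Fitting length.} For $q\ne p$, the group $O_q(A)\le K_p$ centralises $T_p$. Therefore
\[
T\rtimes\Fit(A)=\prod_{p\in\pi}\big(T_p\rtimes O_p(A)\big)
\]
is a nilpotent normal subgroup of $G$. The quotient $(A/\Fit(A))\times Y\times C\times E$ has Fitting length $f-1$, so $\fl(G)\le f$.

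For the reverse inequality, write $\Fit(T\rtimes Y)=T\rtimes Y_0$ with $Y_0\le Y$. An element of prime order $q$ in $Y_0$ would centralise $T_p$ for $p\in\pi\setminus\{q\}$. This is impossible, because $Y$ acts faithfully on each $X_p$ by Lemma~\ref{key}(ii). So $Y_0=1$ and $\fl(G)\ge\fl(T\rtimes Y)=f$.
\end{proof}

\section{Sharpness of Theorem \ref{A}}\label{sharp}

The count is optimal up to $c$ by a standard argument. Put $\ell=\log_2N$. There are at most $N$ abelian groups $M$ of order $N$. A brace with additive group $M$ is determined by the subgroup $\{(x,\lambda_x):x\in M\}$ of $M\rtimes\Aut M$. This subgroup is generated by at most $\ell$ elements, and $|M\rtimes\Aut M|\le N^{1+\ell}$. So there are at most $2^{\ell^3+\ell^2+\ell}$ braces of order $N$, simple or not.

The condition $d\ge\dl(A)+1$ reflects the following obstruction.

\begin{lemma}\label{obstruction}
Let $B$ be a brace and $G=(B,\cdot)$. Let $W$ be an abelian normal $p$-subgroup of $G$, and let $D\le (B_{p'},\cdot)$. Assume that $K=WD$ is normal in $G$ and that $C_W(D)=1$. Then
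\[
I=\{w\in W:\lambda_{w'}(w)=w\text{ for all }w'\in W\}
\]
is an ideal of $B$.
\end{lemma}

\begin{proof}
Regard $M=(B_p,+)$ as a $G$-module via $\lambda$. Put $M_0=C_M(D)$ and $F=C_M(W)$. Then $F$ is a $G$-submodule and $I=W\cap F$. By (F3), $W\subseteq M$, and the $\lambda$-action of $D$ on $W$ is conjugation. By (F2), $W=[W,D]$ in $G$.

\emph{Step 1: multiplication $W\times M_0\to M$ is bijective.} Since $D$ is a Hall $p'$-subgroup of $K$, the Frattini argument gives $G=WN_G(D)$. Hence $M=W(M\cap N_G(D))$, and $M\cap N_G(D)\subseteq M_0$ by (F3). This gives surjectivity. For $w\in W$, $m\in M_0$ and $x\in D$, we have
\[
\lambda_x(wm)=\lambda_x(w)+\lambda_{xwx^{-1}}\lambda_x(m)=(xwx^{-1})m.
\]
So $wm\in M_0$ forces $w\in C_W(D)=1$. This gives injectivity.

\emph{Step 2: $I$ is a normal subgroup of $G$.} Let $U$ be the additive span of $W$. It is a $K$-submodule, because $\lambda_w(w')=ww'-w$ and $\lambda_x(W)=W$ for $x\in D$. Thus $W\cdot C_U(D)\subseteq U$. By Step 1 and (F2),
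\[
|[U,D]|=\frac{|U|}{|C_U(D)|}\ge|W|=\frac{|M|}{|M_0|}=|[M,D]|.
\]
So $[M,D]\subseteq U$. Hence $D$, and therefore also $W=[W,D]$, acts trivially on $M/U$. That is, $[M,K]\subseteq U$. Conversely, the natural map $(W,\cdot)\to M/[M,K]$ is a homomorphism invariant under conjugation by $D$, so it is zero. Therefore $U=[M,K]$, which is a $G$-submodule.

As $W$ is abelian, $\lambda_{w'}(w)-w=\lambda_w(w')-w'$ for $w,w'\in W$. So $I$ is the intersection of $W$ with the kernel of the action of $G$ on $U$, and is normal.

\emph{Step 3: $I$ is a left ideal.} Sum and product agree on $I$, so $I$ is an additive subgroup. It is $D$-invariant with $C_I(D)=0$, so $I=[I,D]\subseteq[F,D]$.

Conversely, let $m\in F$ and $x\in D$. Write $m=wm_0$ as in Step 1. Then $m_0=w^{-1}m=w^{-1}+m$, so $\lambda_x(w^{-1})=m_0-\lambda_x(m)$. Since $\lambda_x(m)\in F$,
\[
w\cdot\lambda_x(w^{-1})=w+\lambda_w(m_0)-\lambda_x(m)=m-\lambda_x(m).
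\]
The left side lies in $W$ and the right side in $F$. So $[F,D]\subseteq I$. Thus $I=[F,D]=[F,K]$, which is a $G$-submodule.
\end{proof}

\begin{proposition}
For every $k\ge1$ there is a brace $A$ with $\dl(A)=k$ that is not a left ideal of any simple brace of derived length $k$.
\end{proposition}

\begin{proof}
For $k=1$, take the trivial brace $\Z/6$. Let $k\ge2$, and let $p\ne q$ be primes. By Lemma~\ref{seed}, choose $Y$ of $q$-power order with $\dl(Y)=k-1$. Put
\[
Y_0=Y^{(k-2)},\qquad V=[\F_p[Y],Y_0]\ne0,\qquad A=V\rtimes Y.
\]
By (F2), $V=[V,Y_0]$. Hence $V\le A^{(k-1)}$ and $\dl(A)=k$.

Suppose that $A$ is a left ideal of $B$, where $G=(B,\cdot)$ has derived length $k$. Let $P$ be the Sylow $p$-subgroup of the abelian group $G^{(k-1)}$. Let $D=G^{(k-2)}\cap B_{p'}$, a Hall $p'$-subgroup of $G^{(k-2)}$. Then $PD=G^{(k-1)}D$ is normal in $G$, since $G^{(k-2)}/G^{(k-1)}$ is abelian. Hence $W=[P,D]=[P,PD]$ is normal in $G$. By (F2), $C_W(D)=1$ and $WD=O^p(PD)$, so $WD$ is also normal in $G$. Let $I$ be the ideal given by Lemma~\ref{obstruction}.

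We have $V\le P$ and $Y_0\le D$, so $V=[V,Y_0]\le W$. Moreover, $V=A\cap B_p$ is a left ideal of $B$. The $p$-group $W$, acting by $\lambda$, therefore fixes a non-zero element of $V$. Thus $I\ne0$. Since $I$ is a $p$-group and $q$ divides $|B|$, the brace $B$ is not simple.
\end{proof}

\section{Proof of Theorem \ref{C}}

Throughout this section, $e=\ord_p(q)$.

\begin{proposition}\label{necessary}
If $B$ is a simple brace of order $p^mq^n$ with $m,n\ge1$, then $n\in\Sigma(q,p)$.
\end{proposition}

\begin{proof}
Let $G=(B,\cdot)$ act on $M=(B_q,+)$ by $\lambda$. The brace $B$ is not trivial, so $B^2=B$ by (F1), and hence $[M,G]=M$. Let $Z$ be a maximal submodule of $M$, let $V=M/Z$, and let $\Lambda$ be the image of $G$ in $\mathrm{GL}(V)$. Then $\Lambda\ne1$. By irreducibility and (F2), $O_q(\Lambda)=1$.

Every non-trivial simple $\F_q$-module for an abelian $p$-group has dimension divisible by $e$, since its dimension is the order of $q$ modulo some $p^i$ with $i\geq1$. A minimal normal subgroup of $\Lambda$ is an abelian $p$-group with no non-zero fixed point on $V$. By Maschke's theorem, $e\mid\dim V$. In particular, $n\ge e$.

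Suppose for a contradiction that $e$ is odd and $e<n<2e$. Then $e\ge3$, $p$ is odd, $\dim V=e$, and $1<|Z|<q^e$. Choose a $p$-element $g\in G$ acting on $V$ with order $p$. Then $V$ is a simple $\langle g\rangle$-module, with eigenvalues $\zeta^{q^i}$ for a primitive $p$th root of unity $\zeta$. As $e$ is odd, $-1$ is not a power of $q$ modulo $p$. So $V$ and its dual $V^*$ are non-isomorphic $\langle g\rangle$-modules.

Regard $G$ as a group with operators $\langle g\rangle$, acting by conjugation. We show that $V$ and $V^*$ both occur among its composition factors. The Jordan--H\"older theorem then gives $q^{2e}\mid|G|$, a contradiction.

\emph{The factor $V$.} Left multiplication, $y\mapsto x+\lambda_x(y)$, induces a transitive affine action of $G$ on the additive quotient $B/(B_p+Z)\cong V$. Let $\Gamma$ be the resulting permutation group. The orbits of $O_p(\Gamma)$ have a common size, which is a power of $p$ dividing $q^e$. So $O_p(\Gamma)=1$, and solvability gives $O_q(\Gamma)\ne1$. The linear parts of elements of $O_q(\Gamma)$ lie in $O_q(\Lambda)=1$. Thus $O_q(\Gamma)$ is a non-zero $\Lambda$-invariant group of translations, so it is isomorphic to $V$ as a $G$-module.

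\emph{The factor $V^*$.} A $p$-element of $G$ acts trivially on each $q^iZ/q^{i+1}Z$, because these spaces have dimension less than $e$. By (F2), it acts trivially on $Z$. Let $K\le\Aut M$ be generated by the images of all $p$-elements of $G$. Then $K$ is normal in the image of $G$, acts trivially on $Z$, and acts non-trivially on $V$. Let $K_0$ be the kernel of $K$ on $V$.

Suppose that $K_0=1$. Then $K$ is isomorphic to a non-trivial normal subgroup of $\Lambda$, so $O_q(K)=1$ and $P=O_p(K)\ne1$. The proper $G$-submodule $C_V(P)$ of $V$ is zero, so $C_M(P)=Z$. By (F2), $M=[M,P]\oplus Z$ as $G$-modules. But $G$ acts on $Z\neq0$ through a $q$-group, so $[Z,G]\ne Z$. This contradicts $[M,G]=M$.

Hence $K_0\ne1$. The map $k\mapsto k-1$ embeds $K_0$ in $\Hom(V,Z)$, compatibly with the action of $g$. Since $g$ acts trivially on $Z$, the $\langle g\rangle$-module $\Hom(V,Z)$ is a direct sum of copies of $V^*$. So $V^*$ is a composition factor of $K_0$, and hence of $G$.
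\end{proof}

\begin{lemma}\label{small}
For every $n\in\Sigma(q,p)$ there is a brace $S$ of order $pq^n$ with no non-zero quotient brace of $q$-power order.
\end{lemma}

\begin{proof}
Write $n=ke+r$ with $k\ge1$ and $0\le r<e$. Let $\zeta\in\F_{q^e}^\times$ have order $p$. Put $W=\F_{q^e}^{\,k}$ and $Z=\F_q^{\,r}$, and define
\[
\varphi(w_1,\dots,w_k)=(\zeta w_1,\zeta^{-1}w_2,\dots,\zeta^{-1}w_k).
\]
Then $\varphi^p=1$ and $\varphi-1$ is invertible.

There is a surjective, bi-additive, $\varphi$-invariant map $\mu\colon W\times W\to Z$. If $r=0$, take $\mu=0$. Otherwise choose an $\F_q$-linear surjection $\rho\colon\F_{q^e}\to Z$. If $k\ge2$, take $\mu(w,w')=\rho(w_1w_2')$. If $k=1$, then $e<n<2e$, so $e$ is even and $q^{e/2}\equiv-1\pmod p$. In that case take $\mu(w,w')=\rho\big(w\,(w')^{q^{e/2}}\big)$.

On the abelian group $S=W\oplus Z\oplus\Z/p$ define automorphisms
\[
\lambda_{(w,z,i)}(w',z',i')=\big(\varphi^iw',\ z'+\mu(w,\varphi^iw'),\ i'\big).
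\]
The invariance of $\mu$ gives $\lambda_{x+\lambda_x(y)}=\lambda_x\lambda_y$. So $xy=x+\lambda_x(y)$ makes $S$ a brace.

An ideal $J$ of $q$-power index contains $(0,0,1)$. By (F1), it contains $(\varphi-1)W=W$. By (F1) again, it contains $\mu(W,W)=Z$. So $J=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Necessity is Proposition~\ref{necessary}, applied to both primes.

By Theorem~\ref{A}, there is $L_0$ such that a simple brace of order $p^mq^n$ exists whenever $m,n\ge L_0$. Now fix $n\in\Sigma(q,p)$ with $n<L_0$. Apply Proposition~\ref{many} to the brace $S$ of Lemma~\ref{small}, with $\sigma=\{p\}$, $K_p=1$ and $H_p=S_q$. This is allowed because $|H_p|\ge q^e\ge p+1\ge3$. We obtain simple braces of order $p^mq^n$ for all sufficiently large $m$. The same holds with the primes interchanged, for each $m\in\Sigma(p,q)$ with $m<L_0$. Only finitely many pairs in $\Sigma(p,q)\times\Sigma(q,p)$ remain.
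\end{proof}

\end{document}
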